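\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}

\title[Haefliger structures and open books]{Haefliger structures and open books in dimension 3: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

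\begin{abstract}
Laudenbach and Meigniez proved that a codimension-one Haefliger structure of class $C^r$, $1\le r\le\infty$, on a closed 3-manifold is homotopic to a foliation carried by an open book or a twisted open book, provided that its normal bundle embeds in the tangent bundle. We give a short self-contained proof. It treats the co-orientable and the twisted cases together, whether or not the manifold is orientable. It needs no Morse position for the structure, no plugs, no handle slides, no commutators and no classifying spaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of F.~Laudenbach and G.~Meigniez \cite[Theorem 1.1]{LM}.

\begin{thm}\label{main}
Let $1\le r\le\infty$, and let $\xi$ be a codimension-one Haefliger structure of class $C^r$ on a closed 3-manifold $M$. If the normal bundle of $\xi$ embeds in $TM$, then there is a $C^r$ homotopy from $\xi$ to a foliation carried by an open book or by a twisted open book.
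\end{thm}

A codimension-one Haefliger structure \cite{Ha}, or simply a \emph{structure}, is a germ of codimension-one foliation along the zero section of a line bundle $\nu$, transverse to the fibres. The bundle $\nu$ is its \emph{normal bundle}. Class $C^r$ means that the leaves are locally graphs $t=f(x,c)$, where $f$ is $C^r$, is smooth in $x$, and has $\partial f/\partial c>0$. All other objects below are smooth. Where the leaves are transverse to the zero section, the structure is \emph{regular} and amounts to a foliation of $M$. A \emph{homotopy} is a structure on $M\times[0,1]$. Two structures which differ by a change of fibre coordinate fixing the zero section are homotopic, and we identify them.

That $\xi$ is homotopic to some foliation is a case of Thurston's theorem \cite{Th}, whose proof relies on Mather's homology equivalence \cite{Ma}. An elementary proof in dimensions at least 4 is due to Meigniez \cite{Me}. The open book models were obtained in \cite{LM0} for trivial $\nu$, and in \cite{LM} in general. We know of no other proof of Theorem \ref{main}.

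Here are the models. Consider a link $B\subset M$, the \emph{binding}, and a foliation of $M\sm B$ by \emph{pages}, each of which forms a compact surface together with $B$. Suppose that the pages are radial in a tube $N(B)\cong D^2\times B$, and that some page arrives only once along each component of $B$. This datum $\cB$ is an \emph{open book} if the space of pages is a circle, and a \emph{twisted open book} if it is an interval. In the second case the end points are two one-sided pages, called \emph{exceptional}. One obtains a foliation $\cF_\cB$ of $M$ by putting in each component of $N(B)$ a Reeb component surrounded by a layer of toric leaves, and letting the pages spiral towards this layer. A formula is given in Section \ref{sec-homotopy}.

Next, let $K$ be a compact surface in a leaf. Let $N(K)$ be a $[-\ep,\ep]$-bundle around $K$, with group $\pm1$, in which the leaves are locally the levels of the fibre coordinate. A \emph{modification by suspension} replaces this foliation of $N(K)$ by another one, which is transverse to the fibres and unchanged near $\partial N(K)$. The new foliation is the suspension of a representation $\varphi\colon\pi_1(K)\to\mathrm{Diff}^r([-\ep,\ep])$, equal to the sign representation near $\pm\ep$ and on peripheral loops. A foliation is \emph{carried by} $\cB$ if it comes from $\cF_\cB$ by such a modification, where $K$ lies outside $N(B)$ in a page, this page being exceptional in the twisted case.

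We keep the plan of \cite{LM0,LM}. One concentrates $\xi$ in a suspension along a Heegaard surface, an idea which those papers credit to Tsuboi \cite{Ts}. One puts this surface, minus a disc, in a page. Finally one compares the two structures by mapping them to a common model. Each of the three steps is replaced by a shorter argument.

In Section \ref{sec-completion} we extend the germ $\xi$ to the whole total space of $\nu$, except for half-lines over a graph. After this, any steep section with the right sign on the graph concentrates $\xi$ along its zero set (Section \ref{sec-suspension}). This takes the place of the Morse position, the pseudo-gradient and the Wilson plugs of \cite{LM}. The point is to triangulate the co-orientation cover \emph{non-equivariantly}.

In Section \ref{sec-books} the book is obtained by pairing the handles of a handlebody and drilling one straight tunnel for each pair. The pairs do not interact, so there is no induction and no bookkeeping of orientations.

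In Section \ref{sec-homotopy} the common model is an explicit 1-form on a contractible open subset of $\R^3$. In contrast with \cite{LM}, the holonomy of the spiral does not have to be written as a product of commutators.

Only textbook differential topology is assumed. The references in the text indicate where ideas come from; no result of theirs is used.

\section{Completion away from a graph and splitting of the manifold}\label{sec-completion}

We may assume that $M$ is connected. Give $\nu$ a metric. Let $\pi\colon\tM\to M$ be the double cover formed by the unit vectors, and let $\tau$ be its involution. The total space of $\nu$ is
\[
E=(\tM\times\R)\big/\,(x,t)\sim(\tau x,-t).
\]
Sections of $\nu$ are thus \emph{odd} functions on $\tM$. The levels of $t$ define the \emph{horizontal} foliation $\cH$ of $E$.

Let $\cG$ be a foliation of an open subset of a line bundle, transverse to the fibres, and let $s$ be a section with values in this subset. We write $s^*\cG$ for the structure given by the germ of $\cG$ along $s$, translated to the zero section. A path of such sections gives a homotopy.

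\begin{prop}\label{completion}
There are a finite graph $G\subset\tM$, meeting every component of $\tM$ and disjoint from $\tau G$, a number $\delta>0$, and a $C^r$ foliation $\cG$ of
\[
\Omega=E\sm\{[x,t] : x\in G,\ t\le-\delta\},
\]
transverse to the fibres, which has germ $\xi$ along the zero section and equals $\cH$ where $|t|\ge1$.
\end{prop}

\begin{proof}
Lift $\xi$ to a foliation of a neighbourhood of $\tM\times\{0\}$. Let $x_0\in\tM$. For small $c$, the leaf through $(x_0,c)$ is, near $x_0$, the graph of a function $f(\cdot,c)$. Let $\mu$ be a cut-off function with small support, equal to 1 near 0. The function
\[
(x,c)\longmapsto c+\mu(c)\bigl(f(x,c)-c\bigr),\qquad c\in\R,
\]
equals $c$ when $x=x_0$. So it has positive $c$-derivative for $x$ in a neighbourhood $U$ of $x_0$. If $U$ and $\delta$ are small, we get a foliation of $U\times\R$ by graphs over $U$ with the following property.
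\begin{itemize}
\item[$(*)$] It is horizontal for $|t|\ge1$, and it coincides with $\xi$ between two leaves, one lying in $\{t<-\delta\}$ and the other in $\{t>\delta\}$.
\end{itemize}
Cover $\tM$ by finitely many such sets $U$, with a common $\delta$. Triangulate $\tM$ so finely that, for each triangle $T$, the two adjacent tetrahedra lie in one $U$; call $\cG_T$ the corresponding foliation. Let $G$ be the 1-skeleton. Since $1+1<3$, a small isotopy of the triangulation makes $\pi$ injective on $G$, so that $G\cap\tau G=\emptyset$.

We now interpolate by convexity, as was done along edges in \cite[Section 5]{LM0}. The open stars of the triangles cover $\tM\sm G$. Let $(\lambda_T)$ be a subordinate partition of unity. In each tetrahedron $\Delta$ choose a point $x_\Delta$. For each face $T$ of $\Delta$, let $f_T(\cdot,c)$ be the function on $\Delta$ whose graph is the leaf of $\cG_T$ through $(x_\Delta,c)$. Foliate $(\Delta\sm G)\times\R$ by the graphs of
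\[
\sum_{T\subset\Delta}\lambda_T\,f_T(\cdot,c),\qquad c\in\R .
\]
This sum has positive $c$-derivative, and it equals $c$ for $|c|\ge1$. By $(*)$, each $f_T(\cdot,c)$ is the leaf of $\xi$ through $(x_\Delta,c)$ for $c$ in some interval around 0. On the intersection of the four intervals the four functions agree, so the new foliation again satisfies $(*)$. Near the interior of a face $T$ it equals $\cG_T$. Hence the pieces form a $C^r$ foliation of $(\tM\sm G)\times\R$.

Keep only its lower half, and carry it to $E$ by the diffeomorphism from $\tM\times(-\infty,0)$ onto the complement of the zero section. Together with $\xi$ on $\{|t|<\delta\}$, it defines $\cG$.
\end{proof}

We now choose a section adapted to $G$. The tubing argument is the usual one for one-sided Heegaard splittings (compare \cite{Ru}). Handlebodies may be non-orientable, and their genus is the number of 1-handles attached to a ball.

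\begin{prop}\label{splitting}
There is an odd function $g$, positive on $G$ and having $0$ as a regular value, such that $W=\{g\ge0\}\subset\tM$ is, for some $m$,
\begin{enumerate}
\item the disjoint union of two handlebodies of genus $m$, if $\nu$ is trivial;
\item one handlebody of genus $2m-1$, if $\nu$ is not trivial.
\end{enumerate}
The surface $\Sigma=\pi(g^{-1}(0))$ is connected and dual to $w_1(\nu)$.
\end{prop}

\begin{proof}
As $G\cap\tau G=\emptyset$, some odd function $g$ is positive on $G$, and generically 0 is a regular value. Every component of $W$ has a boundary, because $\tau G$ meets every component of $\tM$. So $W$ has a handle decomposition without 3-handles. The cocores of the 2-handles are arcs. After a perturbation they miss $G$ and their own images under $\tau$. Remove from $W$ thin tubes around these arcs, and add the images of these tubes under $\tau$, which are 1-handles. The new $W$ is made of 0- and 1-handles, contains $G$ in its interior, and its complement is still $\Int\tau W$. Round the corners equivariantly and take a new odd function $g$ defining it.

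A handlebody has connected boundary. So each component of $\tM$ is the union of one component of $W$ and one of $\tau W$, and $\Sigma$ is connected. It is dual to $w_1(\nu)$, being the zero set of a transverse section. If $\nu$ is trivial, $W$ has two components, each bounded by a copy of $\Sigma$; this gives (1).

Otherwise $W$ is connected. We may assume that $g$ is a Morse function. The zeros of the section $dg$ of $T^*M\otimes\nu$ correspond to the critical points of $g$ in $W$, whose number is $\chi(W)$ modulo 2. By the hypothesis of Theorem \ref{main}, the bundle $T^*M\otimes\nu\cong\mathrm{Hom}(\nu,TM)$ has a section without zeros. Hence $\chi(W)$ is even, which gives (2).
\end{proof}

From now on we fix a closed disc $D\subset\Sigma$ and put $K=\Sigma\sm\Int D$.

\section{Books and half-books}\label{sec-books}

Both kinds of books can be described equivariantly on $\tM$, like the real open books of \cite{OS}.

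\begin{defn}
A \emph{book with normal bundle $\nu$} is a map $F\colon\tM\to\C$ with $F\circ\tau=\overline F$, such that 0 is a regular value, $\theta=\arg F$ is a submersion away from $F^{-1}(0)$, and the link $B=\pi(F^{-1}(0))$ is non-empty with $\nu|B$ trivial.
\end{defn}

By the last condition a tube around $B$ lifts to $\tM$, and there $F$ serves as a disc coordinate. The pages are the leaves of $d\theta=0$ in $M\sm B$. For trivial $\nu$ this is an open book. Otherwise $\tM$ is connected, and so are the fibres of $\theta$, because $\theta$ has degree one on a meridian. The space of pages is then the interval $S^1/(\theta\sim-\theta)$, and we have a twisted open book with exceptional pages $\{\theta=0\}$ and $\{\theta=\pi\}$.

We shall build the book from two interval bundles; for this point of view see \cite{IK}.

\begin{defn}
Let $\ell$ be a Euclidean line bundle over a compact surface $P$ with boundary. Let $h\colon P\to[0,\infty)$ vanish exactly on $\partial P$, with $dh\neq0$ there. The 3-manifold $\{w\in\ell:|w|^2\le h\}$ is a \emph{half-book}, with \emph{core} $P$ and \emph{edge} $\partial P$.
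\end{defn}

Thus a half-book is an interval bundle with rounded corners. We use the following operation, which is the basic one in Giroux's construction \cite{Gi}. Let $D^1$ be the real diameter of the unit disc $D^2$.
\begin{itemize}
\item[(H)] Attach a 1-handle $D^2\times[-1,1]$ to a half-book, so that the edge meets its feet exactly along $D^1\times\{\pm1\}$. The result is a half-book. Its core gains the band $D^1\times[-1,1]$, and in the edge the two diameters are replaced by the two strands $\partial D^1\times[-1,1]$.
\end{itemize}
Indeed, one is gluing two interval bundles along squares made of fibres.

\begin{lemma}\label{gluing}
Suppose that $M$ is the union, along their boundaries, of two half-books $V$ and $V'$, with cores $P$ and $Q$ and with the same edge $B$. Suppose that $P\cup Q$ is dual to $w_1(\nu)$ and that $\nu|B$ is trivial. Then there is a book with normal bundle $\nu$ whose page $\{\theta=0\}$ coincides with $P$ outside an arbitrarily small neighbourhood of $\partial V$.
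\end{lemma}

\begin{proof}
Put $(u,v)=(h-|w|^2,w)$ on $V$, and $(u,v)=(|w|^2-h,w)$ on $V'$. Here $v$ is a section of the pulled back line bundle. The pair $(u,v)$ vanishes exactly on $B$, and transversally. Off $B$, the argument of $u+iv$ is a submersion, since $u\,dv-v\,du$ equals $\pm(h+|w|^2)$ on unit vertical vectors. These properties persist when $(u,v)$ is multiplied by a positive function.

In each half choose a collar of the boundary in which the core is a union of collar lines. On $\partial V$, both sections $v$ vanish transversally along $B$ and nowhere else. So, after multiplication by positive functions, they have the same norm on $\partial V$ and are constant along the collar lines. Glue the two line bundles by the isometry matching these sections, and parametrize the collar lines by $u$. Then $F=u+iv$ is smooth on the manifold glued by means of these collars. By uniqueness of collars, this manifold is identified with $M$ by a diffeomorphism which is the identity away from $\partial V$. The glued line bundle has a transverse section with zero set $P\cup Q$, so it is isomorphic to $\nu$.
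\end{proof}

\begin{prop}\label{book}
There is a book with normal bundle $\nu$ whose page $\{\theta=0\}$ contains a neighbourhood of $K$ in $\Sigma$.
\end{prop}

This statement appears in \cite[Section 3]{LM}, where the untwisted case is attributed to Giroux. The finger moves below come from Giroux's algorithm as presented there. Each tunnel is, topologically, the 1-handle of a bypass in the sense of Honda (see \cite{Oz}).

\begin{proof}
Take a disc $D_0\subset\Int D$. Thicken $\Sigma\sm\Int D_0$ to a thin half-book $V_0$ with edge $\gamma=\partial D_0$. The closure $H$ of $M\sm V_0$ is a copy of $W$ with one more 1-handle, whose cocore is $D_0$. By Proposition \ref{splitting}, we can view $W$ as two balls, each carrying one foot of that handle, together with $2m$ handles. If $\nu$ is trivial there are $m$ of them on each ball. If not, all of them join one ball to the other.

In both cases $H$ is the cylinder $C=D_0\times[-1,1]$, with $\gamma=\partial D_0\times\{0\}$, together with handles $A_k^+$ and $A_k^-$, $1\le k\le m$, attached to the top and bottom faces. The handle $A^\pm_k$ has a distinguished foot $e^\pm_k$ in $D_0\times\{\pm1\}$. Once $\nu$ is trivialized over $C$, it has the same monodromy along all the handles, namely $+1$ in the first case and $-1$ in the second.

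In what follows, isotopies of $\partial H$ are regarded as changes in the identification of $H$ with this model, so that nothing moves in $M$. Choose disjoint discs $\Delta_1,\dots,\Delta_m\subset\Int D_0$. Arrange that $e_k^\pm$ lies inside $\Delta_k\times\{\pm1\}$, and that the other feet miss all these discs.

\smallskip
\emph{Fingers.} For each handle $A_k^\pm$, draw an arc in $\partial H$ which goes from $\gamma$ to the non-distinguished foot while avoiding all the discs $\Delta_l\times\{\pm1\}$, then runs along the handle, and ends just beyond $e_k^\pm$. Take these arcs disjoint, and push a thin finger of $\gamma$ along each one. Every handle now carries two strands of $\gamma$, as in (H).

Detach the handles for a moment, and close up $\gamma$ by a diameter in each foot. This leaves on $\partial C$ a curve $\gamma_0$, isotopic to $\partial D_0\times\{0\}$ away from the discs $\Delta_l\times\{\pm1\}$, and one small circle $c_k^\pm$, the tip of a finger, in each $\Delta_k\times\{\pm1\}$. Identify $\Delta_k$ with $\{|z|\le3\}\subset\C$. After isotopies of the discs $\Delta_k\times\{\pm1\}$, the circle $c_k^\pm$ is the rounded boundary of the half-disc
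\[
\{|z|\le2,\ \pm\im z\ge0\}\times\{\pm1\},
\]
and $e_k^\pm$ is a small disc centred at $(\pm2i,\pm1)$.

\smallskip
\emph{Tunnels.} Let $T_k=\{|z|\le1\}\times[-1,1]\subset\Delta_k\times[-1,1]$. This is a 1-handle attached to $V_0$ as in (H). So $V=V_0\cup T_1\cup\dots\cup T_m$ is a half-book. Call its core $P$ and its edge $B$. We claim that the closure $V'$ of $M\sm V$ is also a half-book with edge $B$.

Removing the tunnels from $C$ leaves $Q_0\times[-1,1]$, where $Q_0$ is a disc with $m$ holes. The two strands of $T_k$ merge $c_k^+$ and $c_k^-$ into one simple closed curve $c_k$. It lies in the part of $\partial(Q_0\times[-1,1])$ over $\Delta_k$, which is an annulus. It winds once around the tunnel, making half a turn on the top and the other half on the bottom. So it is isotopic in that annulus to $\{|z|=1\}\times\{0\}$. Therefore $\gamma_0\cup c_1\cup\dots\cup c_m$ is isotopic to $\partial Q_0\times\{0\}$, and $Q_0\times[-1,1]$ is a half-book with this edge. Putting the handles $A_k^\pm$ back is an instance of (H). This proves the claim. Call $Q$ the core of $V'$.

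\smallskip
It remains to check the hypotheses of Lemma \ref{gluing}. The surfaces $P\cup Q$ and $\Sigma$ differ by a mod 2 cycle in the handlebody $H$, and $H_2(H;\Z/2)=0$. So $P\cup Q$ is dual to $w_1(\nu)$. Each of the two strands of $B$ on $A_k^+$ is joined, through $T_k$, to one of the two strands on $A_k^-$. So every component of $B$ runs over the handles an even number of times, and $\nu$ is trivial on it.
\end{proof}

Taking for $\xi$ the germ of $\cH$, we recover \cite[Theorem 1.2]{LM}.

\begin{cor}
Every line bundle which embeds in $TM$ is the normal bundle of an open book or of a twisted open book.
\end{cor}

\section{Homotopy to a suspension}\label{sec-suspension}

Let $F$ be given by Proposition \ref{book}. Near $K$, the sections $g$ and $\theta$ of $\nu$ both vanish transversally along $\Sigma$. Their ratio is thus a smooth function without zeros. It has constant sign because $K$ is connected. We replace $F$ by $\overline F$ if necessary, and multiply $g$ by a positive function on $M$, so that
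\begin{equation}\label{normal}
g=\theta\quad\text{near }K.
\end{equation}
Fix a tubular neighbourhood of $\Sigma$ in which $g$ is the fibre coordinate. Let $N_\ep(K)$ be the part of $\{|g|\le\ep\}$ lying over $K$.

\begin{prop}\label{suspension}
For every small $\ep>0$, the structure $\xi$ is $C^r$-homotopic to a structure obtained from $g^*\cH$ by a modification by suspension in $N_\ep(K)$.
\end{prop}

\begin{proof}
The surface $\Sigma$ misses $\pi(G)$, and so does some open ball $O\supset D$. Write $E|O=O\times\R$. Pull $\cG$ back by $\kappa\times\mathrm{id}$, where $\kappa\colon O\to O$ is constant near $D$ and is the identity outside a compact set. This changes $\xi$ by a homotopy and preserves the conclusions of Proposition \ref{completion}. Now $\cG=\cH$ over a neighbourhood $O'$ of $D$.

Put $s=2g/\ep$. As $g>0$ on $G$, the segment from the zero section to $s$ stays in $\Omega$. So $\xi$ is homotopic to $s^*\cG$. Where $|g|>\ep/2$, and also in $O'$, we have $s^*\cG=s^*\cH$, which is $g^*\cH$ up to a rescaling of the fibres. For small $\ep$, the structures $s^*\cG$ and $g^*\cH$ therefore differ only in a compact subset of $\Int N_\ep(K)$.

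Over a fixed compact neighbourhood of $\Sigma$ missing $\pi(G)$, the slopes of the leaves of $\cG$ are bounded, since they are continuous and vanish for $|t|\ge1$. Along the fibres of $N_\ep(K)$, the slope of $s$ is $2/\ep$. Hence, for small $\ep$, the structure $s^*\cG$ is regular in $N_\ep(K)$ and transverse to these fibres.
\end{proof}

\section{Homotopy of the open book foliation}\label{sec-homotopy}

It remains to compare $\cF_\cB$ with $g^*\cH$. This no longer involves $\xi$.

We first fix the shape of $\cF_\cB$ near the binding. Let $a,b\colon\R\to[0,1]$ be smooth, with $a(t)>0$ exactly for $t<1$, and $b(t)>0$ exactly for $t>3$. Let $\rho$ be a smooth rotation-invariant function on $\C$, with $\rho(0)=4$, with $d\rho\ne0$ for $0<|z|<1/2$, and with $\rho=-8$ for $|z|\ge1/2$. On $\C\times S^1$, with coordinates $(z,\phi)$ and $\theta=\arg z$, the equation
\[
d\rho+a(\rho)\,d\theta+b(\rho)\,d\phi=0
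\]
defines a foliation $\cR$. It has a Reeb component $\{\rho\ge3\}$ and a layer of toric leaves $\{1\le\rho\le3\}$. The other leaves are radial for $|z|\ge1/2$ and spiral towards this layer. One obtains $\cF_\cB$ by inserting $\cR$ in each component of $N(B)$.

\subsection*{First step: removing the Reeb component}
This is the flattening of \cite{LM0,LM}. Let $\cA$ be the foliation $dt+a(t)\,d\theta=0$ of $\{(z,t)\in\C\times\R: z\neq0\text{ or }t>1\}$. Let $\rho_1$ be a smooth function equal to $\rho$ where $\rho\le2$, and with values in $[2,3)$ elsewhere. Put $\xi_0=\rho_1^*\cA$. This is a structure on $\C$.

\begin{lemma}\label{flatten}
The foliation $\cR$ is homotopic, relative to $\{|z|\ge1/2\}$, to the pull-back of $\xi_0$ by the projection $\C\times S^1\to\C$.
\end{lemma}

\begin{proof}
The form $dt+a(t)\,d\theta+b(t)\,d\phi$ is integrable, since $a$ and $b$ have disjoint supports. The section $t=\rho$ induces $\cR$. Move it linearly to $t=\rho_1$. It stays above the level 1 at $z=0$, and it ends in $\{t<3\}$, where $b=0$.
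\end{proof}

\subsection*{Second step: a symmetric model}
Complex conjugation reverses the direction of the spiral in $\xi_0$. This is the difficulty of the twisted case. As in \cite{LM}, we get around it by placing $\xi_0$ in a 3-dimensional model invariant under
\[
\sigma(z,t)=(\bar z,-t).
\]
Our model superposes a copy of $\cA$ and its image under $\sigma$. A section running low enough sees only the first copy.

\begin{lemma}\label{model}
There are a contractible $\sigma$-invariant open set $Z\subset\C\times\R$, a $\sigma$-invariant foliation $\cZ$ of $Z$ transverse to the vertical lines, and a section $j\colon\C\to Z$, with the following properties.
\begin{enumerate}
\item For $|z|>3$, one has $j(\bar z)=\sigma j(z)$, and $j^*\cZ$ is the foliation by rays from the origin.
\item One has $j^*\cZ=\Phi^*\xi_0$ for some diffeomorphism $\Phi$ of $\C$ which, for $|z|\ge4$, preserves $|z|$ and permutes the rays.
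\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
Z=(\C\times\R)\sm\bigl(\{i\}\times(-\infty,1]\ \cup\ \{-i\}\times[-1,\infty)\bigr).
\]
It retracts vertically onto the plane $t=2\im z$, so it is contractible. Put $\vartheta=\arg(z-i)$. Choose a function $q\ge0$ on the circle, supported in $(0,\pi)$, with integral $2\pi$. Let $\alpha=q(\vartheta)\,d\vartheta$, and let $\beta$ be minus the pull-back of $\alpha$ by conjugation. The form
\[
\omega=dt+a(t)\,\alpha+a(-t)\,\beta
\]
is smooth on $Z$, and $\sigma^*\omega=-\omega$. The forms $\alpha$ and $\beta$ are closed, $\alpha$ vanishes for $\im z<1$, and $\beta$ vanishes for $\im z>-1$. So $\omega$ is integrable. Let $\cZ$ be its foliation.

Let $p$ be the function on the circle with $p'=1-q$ and $p(0)=0$. Then $|p|\le2\pi$ and $\alpha+d(p(\vartheta))=d\vartheta$. Let $f^u$ be the flow of $a(t)\,\partial/\partial t$. The map
\[
\Theta(z,t)=\bigl(z,f^{p(\vartheta)}(t)\bigr)
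\]
is the identity for $t\ge1$ and moves points by at most $2\pi$. Since $a\circ f^u=(f^u)'\,a$, it pulls $dt+a(t)\,\alpha$ back to a positive multiple of $dt+a(t)\,d\vartheta$. Put
\[
j_0(z)=\Theta\bigl(z,\rho_1(z-i)\bigr).
\]
For $|z-i|\ge1/2$ this section lies in $\{t<-1\}$, because $-8+2\pi<-1$. For $|z-i|<1$ we have $\beta=0$. Thus $j_0$ takes its values in $Z$, and the term $a(-t)\,\beta$ vanishes near its image. So $j_0^*\cZ$ is the translate of $\xi_0$ by $i$. In particular, for $|z-i|\ge1/2$ it is the foliation by rays from $i$, which is transverse to every circle of centre 0 and radius at least 2.

We now make the section symmetric at infinity. Since $a$ is bounded, $\cZ$ is a foliated $\R$-bundle over the annulus $\{|z|\ge2\}$. On the boundary circle, $\alpha$ and $\beta$ are non-negative and neither vanishes identically. As $a(t)+a(-t)>0$ for all $t$, the holonomy moves every point down. It is therefore smoothly conjugate to the translation by $-2\pi$. So over the annulus there is a fibre coordinate $y\in\R$, increasing with $t$, in which $\cZ$ is given by
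\[
dy+d\theta=0,\qquad\theta=\arg z.
\]
The function $-y\circ\sigma$ is another such coordinate, and so is the mean of the two. Hence we may assume that $y\circ\sigma=-y$.

Put $y_0=y\circ j_0$. By transversality to the circles, $1+\partial y_0/\partial\theta$ does not vanish. Its mean on each circle is 1, so it is positive. Define $j$ to be $j_0$ for $|z|\le2$, and the section $y=\mu(|z|)\,y_0(z)$ for $|z|\ge2$. Here $\mu$ has values in $[0,1]$, equals 1 near 2, and vanishes on $[3,\infty)$. Property (1) is clear.

Finally, $1+\mu\,\partial y_0/\partial\theta>0$, so $j^*\cZ$ is regular and transverse to the circles for $|z|\ge2$. Thus, outside the disc $\{|z-i|\le3/4\}$, its leaves start as rays from $i$, cross the annulus $\{2\le|z|\le3\}$, and continue as rays from 0. Extending the map $z\mapsto z-i$ from that disc along these leaves gives $\Phi$.
\end{proof}

\subsection*{Third step: proof of Theorem \ref{main}}
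Let $F$ and $g$ satisfy \eqref{normal}. Multiply $F$ by a large constant, so that $N(B)=\pi(\{|F|\le5\})$ is a tube around $B$ missing $K$. Choose a lift $N_+\subset\tM$ of this tube. Each component of $N_+$ has coordinates $(F,\phi)$, with $\phi\in S^1$. We use instead the coordinates $(\Phi\circ F,\phi)$. By Lemma \ref{model}(2), the pages are still radial near $\partial N(B)$. Continuing them radially inside gives an open book or a twisted open book $\cB$, with the same pages outside the tube. Let $\cF_\cB$ be the foliation obtained by inserting $\cR$ in these coordinates.

Call a map $\Psi\colon\tM\to Z$ equivariant if $\Psi\circ\tau=\sigma\circ\Psi$. It then induces a structure $\Psi^*\cZ$ on $M$ with normal bundle $\nu$, namely the pull-back of $\cZ$ by $(x,t)\mapsto\Psi(x)+(0,t)$. We consider two such maps. The first is
\[
\Psi_0=
\begin{cases}
j\circ F&\text{outside }\tau N_+,\\
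\sigma\circ j\circ F\circ\tau&\text{on }\tau N_+.
\end{cases}
\]
It is smooth and equivariant by Lemma \ref{model}(1). By Lemmas \ref{flatten} and \ref{model}(2), the foliation $\cF_\cB$ is homotopic to $\Psi_0^*\cZ$ by a homotopy supported in $N(B)$. The second is
\[
\Psi_1=j(Re^{ig}),
\]
where $R>3$ is a function on $M$ equal to $|F|$ near $K$. By Lemma \ref{model}(1), it is equivariant and $\Psi_1^*\cZ=g^*\cH$.

By \eqref{normal}, the maps $\Psi_0$ and $\Psi_1$ agree over a neighbourhood of $K$. Equivariant maps are the sections of the bundle $(\tM\times Z)/(\tau,\sigma)\to M$, whose fibre $Z$ is contractible. So $\Psi_0$ and $\Psi_1$ are smoothly and equivariantly homotopic, relative to a neighbourhood $U$ of $K$ disjoint from $N(B)$. Hence $\cF_\cB$ is homotopic to $g^*\cH$ relative to $U$.

Apply Proposition \ref{suspension} with $\ep$ so small that $N_\ep(K)\subset\Int U$, and perform the resulting modification by suspension at every time of this homotopy. At one end we get a structure which is $C^r$-homotopic to $\xi$. At the other end we get $\cF_\cB$ modified by suspension along $K$. Since $K$ lies outside $N(B)$ in the page $\{\theta=0\}$, which is exceptional in the twisted case, this foliation is carried by $\cB$. \qed

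\end{document}
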